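\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\p}{\partial}
\newcommand{\vac}{|0\rangle}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}}

\begin{document}

\title{Determinant formula and simple quotients of the universal $W_\infty$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
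\maketitle

\begin{abstract}
We compute the Shapovalov determinant of the two-parameter vertex algebra
$\W(c,\lambda)$ in every weight, and deduce that the known list of its
truncation curves, coming from the Gaiotto--Rap\v c\'ak $Y$-algebras, is
complete.
\end{abstract}

\section{Introduction}

The subject of this paper is the vertex algebra $\W(c,\lambda)$. Up to a
Heisenberg factor, it is the two-parameter deformation of $W_{1+\infty}$, the
vertex algebra attached to the differential operators on the circle. Linshaw
\cite{L} constructed it over the ring $\CC[c,\lambda]$. It is freely generated
by a Virasoro field $L=W^2$ of central charge $c$, a primary field $W^3$ of
weight $3$, and fields $W^j$ of weight $j\geq 4$, where
\begin{displaymath}
 W^3_{(5)}W^3=\frac c3\,\vac ,\qquad W^j=W^3_{(1)}W^{j-1}.
\end{displaymath}
We normalize $\lambda$ as in \cite{L}. We also use the triality parameters
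$\mu_1,\mu_2,\mu_3$ of \cite{GG,P1}:
\begin{equation}\label{eq:mu}
 \sum_{i=1}^3\frac1{\mu_i}=0,\qquad c=\prod_{i=1}^3(\mu_i-1),\qquad
 \frac1\lambda=\prod_{i=1}^3(\mu_i-2).
\end{equation}

An irreducible curve in the $(c,\lambda)$-plane along which $\W(c,\lambda)$ is
not simple is called a {\it truncation curve}. The known truncation curves are
the closures $\Gamma_{a,b}$ of the images of the lines
\begin{equation}\label{eq:line}
 \frac a{\mu_1}+\frac b{\mu_2}=1,\qquad a\geq b\geq0 \hbox{ integers},\quad
 (a,b)\neq(0,0),\,(2,0).
\end{equation}
(The omitted line $\mu_1=2$ lies at $\lambda=\infty$.) The curve $\Gamma_{1,0}$
is the line $c=0$. Creutzig and Linshaw \cite{CL} proved that the simple
quotients along the other curves are, up to a Heisenberg factor, the
$Y$-algebras of Gaiotto and Rap\v c\'ak \cite{GR}. They include the principal
$W$-algebras of type $A$ and the parafermion algebra of $s\ell_2$. It has been
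expected that there are no further truncation curves (see
\cite{P1,PR,CL,CKL}). To our knowledge this has not been proved.

We prove it here. More precisely, we give a product formula for the Shapovalov
determinant in each weight (Theorem~\ref{th:main}). It shows that
$\W(c,\lambda)$ is simple at a point of $\CC^2$ if and only if this point lies
on none of the $\Gamma_{a,b}$ (Theorem~\ref{th:simple}).

For $W_{1+\infty}$ itself, reducibility and determinants were studied in
\cite{KR,AFMO}. In the two-parameter case, low weights were treated by direct
computation \cite{P1,L}. The plane partition module, and its irreducibility for
generic parameters, are due to Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}. Its
relation to $W_\infty$ through the affine Yangian of $g\ell_1$ is developed in
\cite{P2,PR,GRZ}. This picture explains the lines (\ref{eq:line}), but it needs
generic ratios $\mu_i/\mu_j$. It does not by itself rule out the infinitely
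many curves on which these ratios are rational, or the line $\lambda=0$.

One step of our proof parallels the device by which Boyallian, Kac and Liberati
\cite{BKL}, following \cite{KR}, classified the modules of finite growth over
$gc_1$. They apply a family of operators depending linearly on a function, and
choose the values of the function on the spectrum so that a single matrix unit
survives. For us the spectrum consists of contents of boxes, and the surviving
operator adds one box to a plane partition (Lemma~\ref{lem:weights}). Combined
with the Yangian action of \cite{SV,MO}, this produces a divisor of the
determinant for $\W^k(g\ell_N)$. A degree count, as in the classical proofs of
determinant formulas \cite{KK}, leaves no room for other factors. Interpolation
in $N$ then gives the result. The residue form used in Lemma~\ref{lem:form} is
of a kind familiar from shuffle algebras (cf.\ \cite{N}).

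Section~\ref{sec:2} collects what we need about $\W(c,\lambda)$, plane
partitions and the Miura realization. The determinants for $\W^k(g\ell_N)$ and
$\W(c,\lambda)$ are computed in Sections~\ref{sec:3} and~\ref{sec:4}.
Section~\ref{sec:5} deals with the simple quotients.

\section{Vertex algebra $\W(c,\lambda)$ and its free field quotients}
\label{sec:2}

We write $\doteq$ for equality up to a non-zero complex factor. This factor may
depend on the integers $n$ and $N$ below.

\subsection{Vertex algebra $\W(c,\lambda)$}

The modes of a vector $u$ of weight $j$ are denoted by $u_m=u_{(m+j-1)}$, and
$\p$ is the translation operator. Let $A=\oplus_{n\geq0}A_n$ be a conformal
vertex algebra over a field containing $\CC$. Assume that $\dim A_n<\infty$,
that $\vac$ spans $A_0$, and that $L_1A_1=0$. Define a bilinear form on $A_n$ by
\begin{displaymath}
 u_{(2n-1)}v=\langle u,v\rangle\,\vac .
\end{displaymath}
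It is preserved by homomorphisms of graded vertex algebras.

The space $A_n$ is the direct sum, over $r$, of the $r$-th derivatives of the
quasiprimary vectors of weight $n-r$. For $u$ in the $r$-th summand,
$\langle u,\cdot\rangle$ is a non-zero multiple, depending only on $n$ and $r$,
of the pairing with $u$ under the invariant bilinear form \cite{Li}. Hence the
two forms have the same kernel, which is the weight $n$ part of the unique
maximal ideal of $A$. Their determinants differ by a non-zero factor depending
only on the graded dimension of $A$.

Let $\HH$ be the Heisenberg vertex algebra with generator $W^1$, normalized by
$W^1_{(1)}W^1=\vac$, and put $\V=\HH\otimes\W(c,\lambda)$. The space $\V_n$ has a
$\CC[c,\lambda]$-basis consisting of the ordered {\it monomials}
\begin{equation}\label{eq:pbw}
 W^{j_1}_{-j_1-m_1}\cdots W^{j_k}_{-j_k-m_k}\vac ,\qquad
 j_i\geq1,\quad m_i\geq0,\quad \sum_i(j_i+m_i)=n .
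\end{equation}
Those with all $j_i\geq2$ form a basis of $\W(c,\lambda)_n$. Let $\Det_n$ and
$\Det'_n$ be the determinants of $\langle\cdot,\cdot\rangle$ on $\V_n$ and on
$\W(c,\lambda)_n$ in these bases. The invariant form of $\V$ is a tensor
product, so
\begin{equation}\label{eq:heis}
 \Det_n\doteq\prod_{m\leq n}(\Det'_m)^{p(n-m)},
\end{equation}
where $p$ is the partition function. Thus the $\Det_n$ determine the $\Det'_n$.
Clearly $\Det'_2\doteq c$ and $\Det'_3\doteq c^2$, hence $\Det_3\doteq c^3$.

\subsection{Plane partitions}

A {\it box} is an element $\Box=(x,y,z)$ of $\ZZ_+^3$. A {\it plane partition}
is a finite set of boxes which contains, with each box, all coordinatewise
smaller ones. Let $\PP_n$ be the set of plane partitions with $n$ boxes. Among
the pairs $(\pi,\Box)$ with $\Box\in\pi\in\PP_n$, let
\begin{displaymath}
 t_n \hbox{ be the number with } x>y,\qquad
 r_n \hbox{ the number with } x>y+1 .
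\end{displaymath}

\begin{lemma}\label{lem:count}
The number of monomials (\ref{eq:pbw}) is $|\PP_n|$. Summing over all of them,
\begin{displaymath}
 \sum\sum_i(j_i-1)=t_n,\qquad \sum\sum_i\max(j_i-2,0)=r_n .
\end{displaymath}
\end{lemma}

\begin{proof}
By Gansner's formula \cite{G},
\begin{displaymath}
 \sum_\pi\prod_{\Box\in\pi}q_{x-y}
 =\prod_{j\geq1,\ m\geq0}(1-q_{-m}q_{-m+1}\cdots q_{j-1})^{-1}.
\end{displaymath}
The product $q_{-m}\cdots q_{j-1}$ has $j+m$ factors. Of these, $j-1$ have
positive index and $\max(j-2,0)$ have index at least $2$.
\end{proof}

Let $h_1,h_2,h_3$ be elements of a field of characteristic $0$ with sum zero,
such that $h_1,h_2$ are linearly independent over $\mathbb Q$. The {\it content}
of a box is $h(\Box)=xh_1+yh_2+zh_3$. Two boxes have the same content exactly
when they lie on one {\it diagonal} $\Box+\ZZ(1,1,1)$. Let $h(\pi)$ be the
multiset of contents of $\pi$, and put
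\begin{displaymath}
 \varphi(\zeta)=\prod_{i=1}^3\frac{\zeta+h_i}{\zeta-h_i}.
\end{displaymath}
A box $\Box\notin\pi$ is {\it addable} to $\pi$ if $\pi\cup\{\Box\}$ is a plane
partition.

\begin{lemma}\label{lem:boxes}
Let $\pi$ be a plane partition, and let $\xi$ be the content of a box $\Box$
addable to $\pi$.

(a) The multiset $h(\pi)$ determines $\pi$.

(b) There is no plane partition $\pi'$ with $h(\pi)=h(\pi')\sqcup\{\xi\}$.

(c) The function $\zeta^{-1}\prod_{\Box'\in\pi}\varphi(\zeta-h(\Box'))$ has a
simple pole at $\xi$.
\end{lemma}

\begin{proof}
A plane partition meets each diagonal in an initial segment, which gives (a).
It also shows that $\pi'$ in (b) could only be $\pi$ with the box
$\Box-(1,1,1)$ removed. This is not a plane partition, since it still contains
$\Box-(0,1,1)$.

For (c), let $I=\ZZ_+^3\setminus\pi$. Then
\begin{displaymath}
 1-\prod_i(1-q_i)\sum_{\Box'\in\pi}q^{\Box'}
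 =\prod_i(1-q_i)\sum_{\Box'\in I}q^{\Box'} .
\end{displaymath}
Modulo $q_1q_2q_3=1$, the left side becomes
$1+\sum_i(q_i-q_i^{-1})\sum_{\Box'\in\pi}q^{\Box'}$. Its coefficients are the
orders of the poles of our function. So the order at $\xi$ is the sum of the
coefficients of the right side at the points $\Box+m(1,1,1)$, $m\in\ZZ$. Each
such coefficient is the alternating count of the vertices of the cube
$\Box+m(1,1,1)-\{0,1\}^3$ that lie in $I$. All eight vertices lie in $I$ if
$m>0$, only $\Box$ does if $m=0$, and none does if $m<0$. The sum is $1$.
\end{proof}

\subsection{Vertex algebras $\W^k(g\ell_N)$}

Fix $N\geq3$. Let $s$ be an indeterminate, $R=\CC[s,s^{-1}]$, and $\KK$ an
algebraic closure of $\CC(s)$. From now on $h_1,h_2\in\KK$ are the roots of
$h^2-sh-1$, and
\begin{displaymath}
 h_3=-s,\qquad \kappa=Nh_3 .
\end{displaymath}
Since $h_1/h_2=-h_1^2$ is transcendental, Lemma~\ref{lem:boxes} applies. Note
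that $\varphi$ has coefficients in $\CC[s]$.

Let $\F=\CC[\alpha^i_{-m}\,|\,1\leq i\leq N,\ m>0]$ be the Heisenberg vertex
algebra with $[\alpha^i_m,\alpha^j_l]=m\,\delta_{ij}\delta_{m,-l}$ and
$\alpha^i_0=0$. Products of vectors of $\F$ will mean products of polynomials.
Define $U_1,\dots,U_N\in\F[s]$ by the Miura formula
\begin{displaymath}
 (s\p+\alpha^1)\cdots(s\p+\alpha^N)=(s\p)^N+\sum_{j=1}^NU_j\,(s\p)^{N-j}.
\end{displaymath}
By \cite{FL,AM}, they freely generate a vertex subalgebra
$\M\simeq\W^k(g\ell_N)=\HH\otimes\W^k(s\ell_N)$ of $\F\otimes\KK$, where
$k+N=h_1^2$. In particular,
\begin{equation}\label{eq:upper}
 \dim\M_n\leq|\PP_n| .
\end{equation}
The factor $\HH$ is generated by $J=U_1=\sum_j\alpha^j$. The conformal vectors
of $\M$ and of $\W^k(s\ell_N)$ are
\begin{displaymath}
 T=\frac12\sum_j(\alpha^j)^2+s\sum_j\Big(\frac{N+1}2-j\Big)\p\alpha^j,
 \qquad L=T-\frac{J^2}{2N}.
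\end{displaymath}
We shall also use the vector $Q=\frac12U_3-\frac12JU_2+\frac16J^3$ of $\M_3$.
Explicitly,
\begin{equation}\label{eq:Q}
 Q=\frac16\sum_j(\alpha^j)^3-\frac s2\Big(\sum_{i<j}\alpha^i\p\alpha^j
 +\sum_j(j-1)\alpha^j\p\alpha^j\Big)
 +\frac{s^2}2\sum_j\binom{j-1}2\p^2\alpha^j .
\end{equation}
The following result is proved in \cite{L}.

\begin{lemma}\label{lem:linshaw}
There is a homomorphism of conformal vertex algebras from $\W(c,\lambda)$ to
$\W^k(s\ell_N)$, where $c$ and $\lambda$ are specialized to
\begin{equation}\label{eq:WN}
 c=(N-1)\big(1-N(N+1)s^2\big),\qquad
 \lambda^{-1}=(N-2)\big(4-N(N+2)s^2\big).
\end{equation}
\end{lemma}

These values are given by (\ref{eq:mu}) with $\mu_i=\kappa/h_i$.

\begin{lemma}\label{lem:X}
There is a non-zero primary vector $X^3\in\W^k(s\ell_N)\cap\F[s]$ of weight $3$
with the following properties.

(a) The difference $Q-X^3$ is a $\CC[s]$-linear combination of monomials in $J$
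and $L$.

(b) Put $X^1=J$, $X^2=L$, and $X^j=X^3_{(1)}X^{j-1}$ for $j\geq4$. Then $X^j$
has degree at most $j-1$ in $s$, for all $j\geq1$.
\end{lemma}

\begin{proof}
Let $\deg$ be the total degree in $s$ and the $\alpha^i_{-m}$. By Wick's
theorem, $\deg u_{(l)}v\leq\deg u+\deg v-2$ for $l\geq0$.

Substituting $\alpha^i-J/N$ for $\alpha^i$ in $Q$, we get its component $Q'$ in
$\vac\otimes\W^k(s\ell_N)$, and $\deg Q'\leq3$. The algebra $\W^k(s\ell_N)$ is
zero in weight $1$ and is spanned by $L$ in weight $2$. The part of $L$ that is
quadratic in the $\alpha$'s is non-zero and does not involve $s$. It follows
that $Q-Q'$ is a combination as in (a), and that $L_1Q'=\beta L$ with
$\beta\in\CC[s]$ of degree at most $1$.

Put $X^3=Q'-\frac\beta4\p L$. It is killed by $L_1$ and $L_2$, so it is primary.
Its cubic part $\frac16\sum_j(\alpha^j-J/N)^3$ is non-zero because $N\geq3$.
This proves (a). By induction, $\deg X^j\leq j$. Each term of $X^j$ contains at
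least one variable $\alpha^i_{-m}$, which gives (b).
\end{proof}

Let $\Delta_n\in\CC[s]$ be the determinant of $\langle\cdot,\cdot\rangle$ on the
monomials (\ref{eq:pbw}) with $W^j$ replaced by $X^j$. The operations of $\F$ do
not involve $s$, so Lemmas~\ref{lem:count} and~\ref{lem:X}(b) give
\begin{equation}\label{eq:degree}
 \deg_s\Delta_n\leq2t_n .
\end{equation}

The primary vectors of weight $3$ in $\W^k(s\ell_N)$ are the multiples of $X^3$.
Hence the homomorphism of Lemma~\ref{lem:linshaw} sends $W^3$ to $\nu^{-1}X^3$
for some non-zero $\nu\in\KK$, and $W^j$ to $\nu^{2-j}X^j$ for $j\geq3$. Extend
it to $\V$ by $W^1\mapsto N^{-1/2}J$. By Lemma~\ref{lem:count}, on the curve
(\ref{eq:WN}) we have
\begin{equation}\label{eq:nu}
 \Det_n\doteq\nu^{-2r_n}\Delta_n .
\end{equation}

\section{Determinant formula for $\W^k(g\ell_N)$}\label{sec:3}

The aim of this section is the following formula.

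\begin{theorem}\label{th:N}
For $n\leq N$ one has $\Delta_n\doteq\Phi_n$, where
\begin{displaymath}
 \Phi_n=\prod_{\pi\in\PP_n}\ \prod_{(x,y,z)\in\pi,\ x>y}
 \big((N-z+x)(N-z+y)s^2-(x-y)^2\big).
\end{displaymath}
\end{theorem}

Since $z<N$ for all these boxes, $\Phi_n$ has degree exactly $2t_n$. In view of
(\ref{eq:degree}), the main task is to show that $\Phi_n$ divides $\Delta_n$.
For this we use the affine Yangian of $g\ell_1$.

Given $u_1,\dots,u_N\in\CC[s]$, consider the following operator on
$\F_R=\F\otimes R$:
\begin{eqnarray}
 D&=&\frac12\sum_j\sum_{m,l>0}\big(\alpha^j_{-m}\alpha^j_{-l}\alpha^j_{m+l}
 +\alpha^j_{-m-l}\alpha^j_m\alpha^j_l\big)\label{eq:D}\\
 &&+\sum_j\sum_{m>0}\Big(\frac s2(m-1)+u_j\Big)\alpha^j_{-m}\alpha^j_m
 +s\sum_{i<j}\sum_{m>0}m\,\alpha^i_{-m}\alpha^j_m .\nonumber
\end{eqnarray}
Put $e_k=(\ad D)^kJ_{-1}$ and $f_k=(-\ad D)^kJ_1$ for $k\geq0$. Define series
$\phi_l(\zeta)$ in $\zeta^{-1}$ by
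$\log\varphi(\zeta-w)=\sum_{l\geq0}w^l\phi_l(\zeta)$. The next lemma is the
action of the Yangian on a tensor product of $N$ Fock modules. The relations
are those of \cite[Theorem~3.2]{SV}, and the free field form of $D$ is given in
\cite[Section~7]{SV} and \cite[Chapter~14]{MO}; see also \cite{Ts}.

\begin{lemma}\label{lem:yangian}
There are commuting weight preserving operators $P_0=T_0$, $P_1=D$,
$P_2,P_3,\dots$ on $\F_R$, which kill $\vac$ and satisfy
\begin{displaymath}
 [P_l,e_k]=e_{k+l},\qquad [P_l,f_k]=-f_{k+l},\qquad [f_l,e_k]=\psi_{k+l},
\end{displaymath}
where
\begin{displaymath}
 \psi(\zeta):=1+s\sum_{k\geq0}\psi_k\zeta^{-k-1}
 =\prod_{j=1}^N\frac{\zeta-u_j-h_3}{\zeta-u_j}\
 \exp\sum_{l\geq0}P_l\,\phi_l(\zeta).
\end{displaymath}
\end{lemma}

In these references the $u_j$ are independent variables. One may specialize
them: since $\phi_l=(l+1)(l+2)s\,\zeta^{-l-3}+\cdots$, the $P_l$ are polynomials
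in the $\psi_k$ over $R[u_1,\dots,u_N]$. We take
\begin{displaymath}
 u_j=(N-j)h_3,\quad\hbox{so that}\quad
 \prod_j\frac{\zeta-u_j-h_3}{\zeta-u_j}=\frac{\zeta-\kappa}\zeta .
\end{displaymath}

For a polynomial $G$ in $w_1,\dots,w_n$ define the vector $e(G)$ of weight $n$
by linearity from
$e(w_1^{k_1}\cdots w_n^{k_n})=e_{k_1}\cdots e_{k_n}\vac$. In the same way, the
products $f_{k_1}\cdots f_{k_n}$ define a linear function $f(G)$ on vectors of
weight $n$. The relations give
\begin{equation}\label{eq:power}
 P_l\,e(G)=e\big((w_1^l+\dots+w_n^l)\,G\big).
\end{equation}

\begin{lemma}\label{lem:modes}
(a) The operators $e_k$ and $f_k$ preserve every ideal of $\M$. They also
preserve the subalgebra generated by $J,L,X^3$.

(b) Let $u$ be a monomial of weight $n$ in the $X^j$. Then there are
$F,G\in R[w_1,\dots,w_n]$ such that $u=e(G)$ and
$\langle u,\cdot\rangle=f(F)$.
\end{lemma}

\begin{proof}
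We have
\begin{displaymath}
 (\alpha^i\p\alpha^j)_0=\sum_{m>0}\big((m-1)\alpha^j_{-m}\alpha^i_m
 -(m+1)\alpha^i_{-m}\alpha^j_m\big).
\end{displaymath}
Comparing (\ref{eq:Q}) with (\ref{eq:D}), we obtain
\begin{equation}\label{eq:DQ}
 D=Q_0+\frac s2\sum_{m>0}(m-1)J_{-m}J_m-s(N-1)T_0 .
\end{equation}
Together with Lemma~\ref{lem:X}(a), this proves (a).

Let $\Y$ be the $R$-algebra generated by the $e_k,f_k,P_l$. Call a homogeneous
operator on $\F_R$ {\it admissible} if, on each subspace of bounded weight, it
agrees with an element of $\Y$. Products and locally finite sums of admissible
operators are admissible. Hence the vectors all of whose modes are admissible
form a vertex subalgebra $S$ of $\F_R$.

A direct computation from (\ref{eq:D}) gives
\begin{displaymath}
 [D,J_m]=-m\Big(T_m+\frac{sN}2(|m|-1)J_m\Big),\qquad [T_m,J_l]=-l\,J_{m+l}.
\end{displaymath}
The first formula puts $T_{\pm1}$ in $\Y$. The second then puts all $J_m$ in
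$\Y$, and the first now gives all $T_m$ with $m\neq0$. As $T_0=P_0$, we get
$J,T,L\in S$. By (\ref{eq:DQ}) and Lemma~\ref{lem:X}(a), the operator $X^3_0$
is admissible. So is $[L_m,X^3_0]=2m\,X^3_m$. Therefore all $X^j$ lie in $S$,
and so does $u$.

By the relations, $\Y$ is spanned over $R$ by products in which the $e$'s come
first, then the $P$'s, and then the $f$'s. Writing $u_{(-1)}$ on $\vac$, and
$u_{(2n-1)}$ on weight $n$, in this form, we get (b).
\end{proof}

Let $\LL_n$ be the space $e(\KK[w_1,\dots,w_n])$ modulo the vectors killed by
all $f(F)$. The operators $e_k,f_k,P_l$ act on $\LL=\oplus_n\LL_n$, which is the
graded irreducible quotient of the module generated by $\vac$. By
Lemma~\ref{lem:modes}(a), $\LL_n$ is a subquotient of $\M_n$, so
$\dim\LL_n\leq|\PP_n|$.

\begin{lemma}\label{lem:weights}
For $n\leq N$ the space $\LL_n$ has a basis $\{v_\pi\}_{\pi\in\PP_n}$ such that
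\begin{displaymath}
 P_l\,v_\pi=P_l(\pi)\,v_\pi,\qquad
 P_l(\pi):=\sum_{\Box\in\pi}h(\Box)^l .
\end{displaymath}
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Suppose that the lemma holds up to some $n<N$. Let
$\pi\in\PP_n$, let $v=v_\pi$, and let $\xi$ be the content of a box addable to
$\pi$. The series $\psi(\zeta)$ acts on $v$ by the expansion at infinity of
\begin{displaymath}
 \psi_\pi(\zeta)=\frac{\zeta-\kappa}\zeta
 \prod_{\Box\in\pi}\varphi(\zeta-h(\Box)).
\end{displaymath}
A box of content $\kappa$ has $z\geq N$, whereas an addable box has $z\leq n$.
Thus $\xi\neq\kappa$, and $\psi_\pi$ has a pole at $\xi$ by
Lemma~\ref{lem:boxes}(c).

For a polynomial $g=\sum g_kw^k$ in one variable put $e[g]=\sum g_ke_k$ and
$f[g]=\sum g_kf_k$. Then
\begin{displaymath}
 (P_l-P_l(\pi))\,e[g]v=e[w^lg]v,\qquad
 (P_l-P_l(\pi))\,f[g]v=-f[w^lg]v .
\end{displaymath}
Hence the kernels of $g\mapsto e[g]v$ and $g\mapsto f[g]v$ are ideals of
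$\KK[w]$. They are non-zero because $\LL_{n\pm1}$ are finite-dimensional. Let
$g_+$ and $g_-$ be their generators.

If $g_-(\xi)=0$, then $f[g_-/(w-\xi)]v$ is a non-zero vector of $\LL_{n-1}$ on
which $P_l$ acts as $P_l(\pi)-\xi^l$ for all $l$. Power sums determine a
multiset, so this contradicts the induction hypothesis and
Lemma~\ref{lem:boxes}(b). Thus $g_-(\xi)\neq0$.

For every polynomial $g$, both $f[g_-]$ and $e[gg_+]$ kill $v$. Therefore
\begin{displaymath}
 0=\big[f[g_-],e[gg_+]\big]v=s^{-1}\Res_\zeta\big(gg_+g_-\psi_\pi\big)\,v ,
\end{displaymath}
where $\Res_\zeta$ is the coefficient of $\zeta^{-1}$ in the expansion at
infinity. It follows that $g_+g_-\psi_\pi$ is a polynomial, so that
$g_+(\xi)=0$. Then $e[g_+/(w-\xi)]v$ is a non-zero vector of $\LL_{n+1}$ on
which $P_l$ acts as $P_l(\pi)+\xi^l$.

In this way every element of $\PP_{n+1}$ gives a joint eigenvector. By
Lemma~\ref{lem:boxes}(a) these eigenvectors are linearly independent. They form
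a basis because $\dim\LL_{n+1}\leq|\PP_{n+1}|$.
\end{proof}

\begin{lemma}\label{lem:form}
Let $n\leq N$ and $\Pi=\prod_{i=1}^n(w_i-\kappa)$. There is an $R$-bilinear form
$B$ on $R[w_1,\dots,w_n]$ with the following properties.

(a) One has $f(F)\,e(G)=B(F,\Pi G)$.

(b) The quotient $M$ of $R[w_1,\dots,w_n]$ by the right kernel of $B$ is a free
$R$-module of rank $|\PP_n|$. Multiplication by $\Pi$ induces an operator on
$M$ with determinant
\begin{equation}\label{eq:detPi}
 \prod_{\pi\in\PP_n}\prod_{\Box\in\pi}(h(\Box)-\kappa).
\end{equation}
\end{lemma}

\begin{proof}
For a polynomial $G$ in $n$ variables and $l\geq0$ put
\begin{equation}\label{eq:d}
 d_lG=s^{-1}\sum_{i=1}^n\Res_{w_i}
 \Big(w_i^{\,l-1}\,G\prod_{j>i}\varphi(w_i-w_j)\Big).
\end{equation}
Each summand is a polynomial over $R$ in the remaining $n-1$ variables, which we
renumber in order. Define $B$ by
$B(w_1^{l_1}\cdots w_n^{l_n},G)=d_{l_1}\cdots d_{l_n}G$. This form does not
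depend on $N$.

Moving $f_l$ to the right through $e_{k_1}\cdots e_{k_n}\vac$ replaces one
factor $e_{k_i}$ at a time by $\psi_{l+k_i}$. By (\ref{eq:power}) this gives
$f_l\,e(G)=e(d'_lG)$, where $d'_l$ is given by (\ref{eq:d}) with an extra factor
$w_i-\kappa$ in the $i$-th summand. Writing $\Pi_m$ for the polynomial $\Pi$ in
$m$ variables, we have $\Pi_{n-1}\,d'_lG=d_l(\Pi_nG)$. Iterating this identity
proves (a).

Let $p_m$ be the $m$-th power sum. Then $d_l(p_mG)=p_m\,d_lG+d_{l+m}G$, whence
$B(F,p_mG)=B(p_mF,G)$. So symmetric polynomials act on $M$. By (a) and
(\ref{eq:power}), the map $G\mapsto e(G)$ induces a surjection
$M\otimes_R\KK\to\LL_n$ which intertwines $p_l$ with $P_l$.

Regard $\kappa$ for a moment as a variable. By (a) and
Lemma~\ref{lem:weights}, the form $B(F,\Pi G)$ has rank $|\PP_n|$ for
infinitely many values $\kappa=Nh_3$. So all its minors of size $|\PP_n|+1$
vanish identically in $\kappa$. Their top coefficients are, up to sign, the
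corresponding minors of $B$. Thus $B$ has rank at most $|\PP_n|$, and
$M\otimes_R\KK\simeq\LL_n$.

Finitely many of the functions $B(F,\cdot)$ embed $M$ in a free $R$-module of
finite rank. As $R$ is a principal ideal domain, $M$ is free. The eigenvalues of
$\Pi$ are given by Lemma~\ref{lem:weights}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:N}]
By Lemmas~\ref{lem:modes}(b) and~\ref{lem:form}(a), $\Delta_n$ is the
determinant of a matrix $\big(B(F_i,\Pi G_j)\big)$ of size $|\PP_n|$, where the
$F_i$ and $G_j$ have coefficients in $R$. Choose a basis of $M$. The matrix
becomes a product of three square matrices over $R$, the middle one being the
matrix of $\Pi$. Hence (\ref{eq:detPi}) divides $\Delta_n$ in $R$.

We have $h(\Box)-\kappa=(N-z+x)h_1+(N-z+y)h_2$. If $x=y$, this is a unit of
$R$. If $x>y$, its product with the factor of the box $(y,x,z)$ equals
\begin{displaymath}
 (N-z+x)(N-z+y)s^2-(x-y)^2 .
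\end{displaymath}
Since $\PP_n$ is stable under exchanging $x$ and $y$, the product
(\ref{eq:detPi}) is $\Phi_n$ times a unit of $R$. As $\Phi_n(0)\neq0$, it follows
that $\Phi_n$ divides $\Delta_n$ in $\CC[s]$. By (\ref{eq:degree}) the quotient
is a constant.

It remains to see that $\Delta_n\neq0$. By Lemma~\ref{lem:weights} and
(\ref{eq:upper}), the vectors $e(G)$ fill $\M_n$, and no non-zero vector of
$\M_n$ is killed by all $f(F)$. Now apply Lemma~\ref{lem:modes}(a). First,
$\M_n$ lies in the subalgebra generated by $J,L,X^3$, which is the image of
$\V\otimes\KK$. So the monomials in the $X^j$ form a basis of $\M_n$. Second,
the maximal ideal of $\M$ meets $\M_n$ trivially. Hence $\Delta_n\neq0$.
\end{proof}

\section{Determinant formula for $\W(c,\lambda)$}\label{sec:4}

Put $\sigma=\mu_1\mu_2\mu_3$ and $\tau=\mu_1+\mu_2+\mu_3$. By (\ref{eq:mu}),
\begin{displaymath}
 c=\sigma+\tau-1,\qquad \lambda^{-1}=\sigma+4\tau-8,
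\end{displaymath}
and the $\mu_i$ are the roots of $\mu^3-\tau\mu^2-\sigma$. Thus the symmetric
rational functions of the $\mu_i$ are the rational functions of
$(\sigma,\tau)$, or equivalently of $(c,\lambda)$.

\begin{theorem}\label{th:main}
For every $n\geq0$,
\begin{equation}\label{eq:main}
 \Det_n\doteq\lambda^{r_n}\,\sigma^{t_n}\prod_{\pi\in\PP_n}\
 \prod_{(x,y,z)\in\pi}\Big(1-\frac x{\mu_1}-\frac y{\mu_2}-\frac z{\mu_3}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Denote the right side by $\Psi_n$. It is symmetric in the $\mu_i$.

Let $N\geq\max(n,3)$. On the curve (\ref{eq:WN}) we have $\sigma=-N^3s^2$ and
$\tau=N+Ns^2$, so this curve is the line
\begin{displaymath}
 \ell_N:\quad \sigma+N^2\tau=N^3 .
\end{displaymath}
On $\ell_N$ the factor of a box in (\ref{eq:main}) is $1-h(\Box)/\kappa$. It is
a non-zero constant if $x=y$. The other factors pair off as in the proof of
Theorem~\ref{th:N}, and $\sigma^{t_n}$ cancels their denominators. Therefore
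\begin{equation}\label{eq:restr}
 \Psi_n\doteq\lambda^{r_n}\Phi_n\quad\hbox{on }\ell_N .
\end{equation}

Next we find $\nu$. Listing the six elements of $\PP_3$, we get $r_3=1$, $t_3=4$
and
\begin{displaymath}
 \Psi_3=\lambda\,\sigma^4\prod_i(1-1/\mu_i)^3(1-2/\mu_i)=c^3\doteq\Det_3 .
\end{displaymath}
So (\ref{eq:nu}), Theorem~\ref{th:N} and (\ref{eq:restr}), all taken in weight
$3$, give $\nu^{-2}\doteq\lambda$. The same three statements in weight $n$ now
show that the rational function $\Det_n/\Psi_n$ equals a non-zero constant
$C_N$ on $\ell_N$.

The lines $\ell_N$ and $\ell_{N'}$ meet at the point with
$\tau=(N^2+NN'+N'^2)/(N+N')$. For fixed $N$, this point goes to infinity with
$N'$. A rational function on the plane defines a morphism to ${\mathbb P}^1$
outside a finite set. Hence $C_{N'}=C_N$ for all large $N'$. The union of these
lines is Zariski dense, so $\Det_n/\Psi_n$ is a non-zero constant.
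\end{proof}

\section{Simple quotients of $\W(c,\lambda)$}\label{sec:5}

Let $\gamma_{a,b}\in\CC[c,\lambda]$ be the irreducible equation of the curve
$\Gamma_{a,b}$. Denote by $m_{a,b}(n)$ the number of pairs $(\pi,\Box)$ with
$\Box\in\pi\in\PP_n$ and $\Box$ on the diagonal through $(a,b,0)$. It is
positive exactly when $n\geq(a+1)(b+1)$.

\begin{theorem}\label{th:factor}
One has
\begin{displaymath}
 \Det_n\doteq\prod_{a,b}\gamma_{a,b}^{\ m_{a,b}(n)},
\end{displaymath}
where $(a,b)$ runs over the pairs in (\ref{eq:line}).
\end{theorem}

\begin{proof}
Consider first the open set where $\lambda\neq0$ and $\sigma\neq0$. There the
$\mu_i$ are finite, non-zero and different from $2$. The passage from
$(1/\mu_1,1/\mu_2,1/\mu_3)$ to $(c,\lambda)$ is the quotient by the symmetric
group $S_3$. It is ramified only where two of the $\mu_i$ coincide, hence not
at a general point of any line (\ref{eq:line}).

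The factor of a box in (\ref{eq:main}) depends only on its diagonal, and equals
$1$ for the diagonal through the origin. Every other diagonal is taken by a
permutation of coordinates to the diagonal through a unique box $(a,b,0)$ with
$a\geq b$. The factors with $(a,b)=(2,0)$ do not vanish on our open set. So
(\ref{eq:main}) gives the asserted zeros and multiplicities there.

It remains to show that the polynomial $\Det_n$ does not vanish identically on
either of the two irreducible curves $\sigma=0$ and $\lambda=0$.

The first curve is $4\lambda(c-1)=1$. It contains the point $s=0$ of $\ell_N$.
For large $N$ we have $\Det_n\neq0$ at this point, by (\ref{eq:restr}) and
$\Phi_n(0)\neq0$.

For the second curve, fix $\eta\in\CC$ and put
\begin{displaymath}
 1/\mu_1=1+\eta\epsilon,\qquad 1/\mu_2=-1-(\eta+1)\epsilon,\qquad
 1/\mu_3=\epsilon .
\end{displaymath}
As $\epsilon\to0$ we have $c\to2\eta$, $\lambda\sim\epsilon/3$ and
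$\sigma\sim-1/\epsilon$. The factor of a box with $x\neq y+1$ tends to the
non-zero number $1-x+y$. The factor of a box with $x=y+1$ equals
$-\epsilon(\eta-y+z)$, and there are $t_n-r_n$ factors of this kind. So the
powers of $\epsilon$ in (\ref{eq:main}) cancel, and
\begin{displaymath}
 \Det_n(c,0)\doteq\prod_{\pi\in\PP_n}\ \prod_{(x,y,z)\in\pi,\ x=y+1}(c-2y+2z).
\end{displaymath}
This is a non-zero polynomial in $c$.
\end{proof}

For example, Theorem~\ref{th:factor} and (\ref{eq:heis}) give
$\Det'_4\doteq c^4(c+2)\big(\lambda(5c+22)-8\big)$. The three factors define
$\Gamma_{1,0}$, $\Gamma_{1,1}$ and $\Gamma_{3,0}$.

The curve $\Gamma_{a,b}$ has the rational parametrization
\begin{equation}\label{eq:param}
 c=-\frac{(\omega-1)(\omega-\theta+1)(\omega+\theta)}{\theta(\theta-1)},\qquad
 \lambda=-\frac{\theta(\theta-1)}
 {(\omega-2)(\omega-2\theta+2)(\omega+2\theta)},
\end{equation}
where $\omega=(a-b)\theta-a$. It comes from (\ref{eq:mu}) with
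$(\mu_1,\mu_2,\mu_3)=(\omega/(\theta-1),-\omega/\theta,\omega)$. We use the
following result of \cite{CL}. If $(a,b)\neq(1,0)$, then the simple quotient of
$\W(c,\lambda)$ over the field $\CC(\theta)$, with $c$ and $\lambda$ as in
(\ref{eq:param}), is the coset algebra $\mathcal C^\theta(a-b,b)$ defined there,
and it is strongly finitely generated. These cosets are the $Y$-algebras of
\cite{GR} without their Heisenberg factor.

\begin{theorem}\label{th:simple}
Let $(c,\lambda)\in\CC^2$, and let $A$ be the simple quotient of
$\W(c,\lambda)$ at this point. The following conditions are equivalent:

(a) $\W(c,\lambda)$ is not simple;

(b) $(c,\lambda)$ lies on one of the curves $\Gamma_{a,b}$;

(c) $\dim A_n\leq e^{C\sqrt n}$ for some constant $C$ and all $n$.

\noindent
When they hold, the lowest weight of the maximal ideal is the minimum of
$(a+1)(b+1)$ over the curves $\Gamma_{a,b}$ through $(c,\lambda)$.
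\end{theorem}

\begin{proof}
The maximal ideal is non-zero in weight $n$ exactly when $\Det'_n$ vanishes. By
(\ref{eq:heis}), the least such $n$ is also the least $n$ for which $\Det_n$
vanishes. So Theorem~\ref{th:factor} gives the equivalence of (a) and (b), and
the last assertion.

Assume (b). If $c=0$, then $L$ and $W^3$ lie in the maximal ideal and $A=\CC$.
Otherwise $\dim A_n$, being the rank of the Gram matrix, is at most the generic
rank along a curve $\Gamma_{a,b}$ with $(a,b)\neq(1,0)$. By the result of
\cite{CL} above, this rank is at most the number of partitions of $n$ with parts
of a fixed finite number of colours. This gives (c).

Finally, if $\W(c,\lambda)$ is simple, then the character of $A$ is
$\prod_{m\geq2}(1-q^m)^{1-m}$. For each $r$ it dominates
$\prod_{m>r}(1-q^m)^{-r}$ coefficientwise. The logarithm of the $n$-th
coefficient of the latter is asymptotic to $\pi\sqrt{2rn/3}$, so (c) fails.
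\end{proof}

\begin{corollary*}
The truncation curves of $\W(c,\lambda)$ are exactly the curves
$\Gamma_{a,b}$. In particular, all of them are rational. The non-trivial simple
strongly finitely generated one-parameter quotients of $\W(c,\lambda)$ are
exactly the algebras $\mathcal C^\theta(a-b,b)$ with $(a,b)$ as in
(\ref{eq:line}), $(a,b)\neq(1,0)$.
\end{corollary*}

\begin{proof}
Over the function field of an irreducible curve, $\W(c,\lambda)$ is non-simple
exactly when some $\Det_n$ vanishes on the curve. Theorem~\ref{th:factor} lists
these curves. Over any field, $\W(c,\lambda)$ is freely generated by infinitely
many fields, so every strongly finitely generated quotient is proper. The last
assertion now follows from the result of \cite{CL}.
\end{proof}

\begin{remark*}
The even spin analogue of $\W(c,\lambda)$, which is related to the subalgebras
$oc_1$ and $spc_1$ of $gc_1$ studied in \cite{BKL}, is not covered here. Our
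argument would require a substitute for Lemma~\ref{lem:yangian} in that case.
\end{remark*}

\end{document}
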